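# Positivity for fractional diffusion-wave equations with an arbitrary Fourier multiplier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemppainen determined when the fundamental solution of $\partial_t^\alpha v+(-\Delta)^{\beta/2}v=0$ is nonnegative. For $1<\alpha<2$ we solve the same problem for every continuous complex symbol vanishing at the origin, in every dimension. Positivity forces the operator to be a one-dimensional Lévy generator of one of two types. It is then equivalent to the complete monotonicity of a single scalar function. For real symbols of these types, the fundamental solution stays nonnegative exactly as long as it stays nonnegative at $x=0$. We deduce sharp thresholds for distributed-order, mixed local–nonlocal, relativistic and tempered operators. The main tool is a resolvent identity for Lévy processes, proved by erasing loops from random walks.

## 1. Introduction

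Let $\psi:\mathbb R^d\to\mathbb C$ be continuous, with $\psi(0)=0$ and $\psi\not\equiv0$. Write $\hat\mu(\xi)=\int e^{i\xi\cdot x}\mu(dx)$, and let $\psi(D)$ multiply Fourier transforms by $\psi$. Consider
$$\partial_t^\alpha v+\psi(D)v=0$$
with the Caputo derivative. The fundamental solution has initial value $\delta_0$ and, if $\alpha>1$, initial velocity $0$. It is given by
$$\hat G_t(\xi)=E_\alpha(-t^\alpha\psi(\xi)),\qquad E_\alpha(z)=\sum_{n\ge0}\frac{z^n}{\Gamma(1+\alpha n)}.$$
We write $G_t\ge0$ if this function is the Fourier transform of a nonnegative measure. We write $G\ge0$ if this holds for all $t>0$.

### Previous results

Call $\psi$ a *Lévy exponent* if $e^{-t\psi}$ is a characteristic function for all $t>0$. For $\alpha\le1$, subordination gives $G\ge0$ for every Lévy exponent [2, 12].

For $1<\alpha<2$, Schneider and Wyss [14] treated the Laplacian. Mainardi, Luchko and Pagnini [10] proved positivity for one-dimensional, possibly skewed, stable operators of order $\beta\ge\alpha$. Kemppainen [9] completed the picture for $\psi=|\xi|^\beta$, $0<\beta\le2$:
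$$G\ge0\iff d=1\text{ and }\beta\ge\alpha. \tag{1}$$
These proofs use homogeneity and special functions.

For general Lévy exponents, Bender and Butko [3, Theorem 2.1] showed that $G\ge0$ is equivalent to the existence of a stochastic solution. Their sufficient condition is the complete monotonicity of $E_\alpha(-\,\cdot\,)$, which fails for $\alpha>1$. I know of no earlier characterization for general symbols in this range.

### New results

From now on, $1<\alpha<2$. For a Lévy exponent $\psi$ and $\lambda>0$, let $R_\lambda$ be the nonnegative measure with $\hat R_\lambda=1/(\lambda+\psi)$. We single out two types of Lévy exponent, and define the *diagonal resolvent* $u$ for each.

- **Bounded type:** $\psi$ is bounded. Put $u(\lambda)=R_\lambda(\{0\})$.
- **Integrable type:** $d=1$ and $(1+|\psi|)^{-1}\in L^1(\mathbb R)$. Put $u(\lambda)=\frac1{2\pi}\int_{\mathbb R}\frac{d\xi}{\lambda+\psi(\xi)}$.

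In both cases $u$ is continuous and strictly positive. We abbreviate "completely monotone on $(0,\infty)$" to CM.

**Theorem 1.** *Let $\psi:\mathbb R^d\to\mathbb C$ be continuous, with $\psi(0)=0$ and $\psi\not\equiv0$. Then $G\ge0$ if and only if both of the following hold.*

*(i) $\psi(\xi)=\psi_0(e\cdot\xi)$ for a unit vector $e$ and a Lévy exponent $\psi_0$ on $\mathbb R$ of bounded or integrable type.*

*(ii) The function $k(p)=p^{\alpha-1}u(p^\alpha)$ is CM, where $u$ is the diagonal resolvent of $\psi_0$.*

For $\psi_0=|\xi|^\beta$ with $\beta>1$, scaling gives $k(p)=cp^{\alpha/\beta-1}$. So (1) is an immediate special case.

If $\psi$ is real and of integrable type, then $G_t$ is a continuous function, and we put $g(t)=G_t(0)$. If $\psi$ is real and of bounded type, then $G_t$ is a finite signed measure, and we put $g(t)=G_t(\{0\})$.

**Theorem 2.** *Let $\psi$ be a real Lévy exponent of bounded or integrable type, and let $0<T\le\infty$. Then $G_t\ge0$ for all $t\in(0,T)$ if and only if $g\ge0$ on $(0,T)$.*

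**Corollary 3.**

*(a) Let $\psi=\int_{(0,2]}|\xi|^\beta\,\nu(d\beta)$, where $\nu\ne0$ is a finite nonnegative measure. Then $G\ge0$ if and only if $d=1$ and $\nu((0,\alpha))=0$. In particular, (1) holds for $-\Delta+(-\Delta)^{\beta/2}$.*

*(b) Let $0<\beta<2$ and $a>0$. The equivalence (1) holds for the relativistic symbol $(|\xi|^2+a^2)^{\beta/2}-a^\beta$ and for the tempered symbol $\int_{\mathbb R^d}(1-\cos\xi\cdot x)e^{-a|x|}|x|^{-d-\beta}dx$.*

*(c) Let $\psi$ be a Lévy exponent that is positively homogeneous of degree $\beta$. Then $G\ge0$ if and only if $\psi$ depends on one linear coordinate and $\beta\ge\alpha$.*

*(d) For the discrete Laplacian on $\mathbb Z^d$, positivity fails if $d\ge2$. If $d=1$, it holds for $\alpha\le3/2$ and fails for $\alpha$ close to $2$.*

Proposition 8 gives a general sufficient condition behind (b). The sufficiency proofs rest on the following identity, which does not involve $\alpha$.

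**Theorem 4.** *Let $\psi$ be a Lévy exponent of bounded or integrable type, and put $U(\lambda)=\int_1^\lambda u(\tau)\,d\tau$. There is a finite nonnegative measure $\Pi$ on $[0,\infty)\times\mathbb R^d$ such that, for all $\lambda>0$ and all $\xi$,*
$$\frac1{\lambda+\psi(\xi)}=u(\lambda)\int e^{-sU(\lambda)+i\xi\cdot x}\,\Pi(ds,dx). \tag{2}$$
*The integral converges absolutely.*

For a process without positive jumps, the resolvent density on $x>0$ is classically $\Phi'(\lambda)e^{-x\Phi(\lambda)}$, where $\Phi$ inverts the Laplace exponent. Theorem 4 shows that mixtures of expressions of this form describe the whole resolvent, even with jumps in both directions.

## 2. Standard facts

**Lévy exponents** [4, §§7–8]. A Lévy exponent satisfies $\operatorname{Re}\psi\ge0$ and $\psi(-\xi)=\overline{\psi(\xi)}$, and $|\psi|^{1/2}$ is subadditive. A continuous pointwise limit of Lévy exponents is a Lévy exponent. The bounded ones are the functions $c(1-\hat\mu)$, with $c>0$ and $\mu$ a probability measure.

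**Complete monotonicity** [13, Chapters 1 and 3]. The CM functions are the Laplace transforms of nonnegative measures on $[0,\infty)$. They are closed under products, finite-valued positive mixtures, pointwise limits, and composition with an inner Bernstein function. If $B'$ is CM, then $e^{-sB}$ is CM for all $s\ge0$.

**Mittag-Leffler functions.** For $w\in\mathbb C$ and $p>|w|^{1/\alpha}$, termwise integration gives
$$\int_0^\infty e^{-pt}E_\alpha(-t^\alpha w)\,dt=\frac{p^{\alpha-1}}{p^\alpha+w}. \tag{3}$$
If $\operatorname{Re}w\ge0$ and $E_\alpha(-t^\alpha w)$ is bounded in $t$, then (3) extends to all $p>0$ by analyticity. By [11, Theorem 1.6],
$$|E_\alpha(-y)|\le C/(1+y),\qquad y\ge0. \tag{4}$$

**A weight.** Put $\omega_\varepsilon(d\xi)=e^{-\varepsilon|\xi|}d\xi$. Then $\hat\omega_\varepsilon(x)=\omega_\varepsilon(\mathbb R^d)(1+|x|^2/\varepsilon^2)^{-(d+1)/2}>0$. Hence every finite signed measure $\sigma$ satisfies
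$$\sigma(\{0\})=\lim_{\varepsilon\to0}\frac1{\omega_\varepsilon(\mathbb R^d)}\int\hat\sigma\,d\omega_\varepsilon. \tag{5}$$

## 3. Proof of Theorem 4

### 3.1 Bounded type

Let $\psi=c(1-\hat\mu)$. Order $\mathbb R^d$ lexicographically; this total order is invariant under translations.

A *word* is a finite, possibly empty, sequence $x_1\cdots x_n$ of steps in $\mathbb R^d$. Its positions are $S_0=0$ and $S_j=x_1+\dots+x_j$. Its *reflection* is $(-x_n)\cdots(-x_1)$, which has positions $S_{n-j}-S_n$. A word is

- a *loop* if $S_n=0$ and $S_j\ge0$ for all $j$ (the empty word is a loop);
- a *descent* if $S_0,\dots,S_{n-1}\ge0>S_n$;
- an *ascent* if it is the reflection of a descent;
- *reduced* if no nonempty string of consecutive steps in it is a loop.

Fix $0<r<1$ and weight words of length $n$ by $r^n\mu^{\otimes n}$. Let $\ell(r)\in[1,(1-r)^{-1}]$ be the total weight of loops. Let $H_r^-$ and $H_r^+$ be the weighted distributions of the endpoints of descents and of ascents.

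The events "the first $n$ steps form a descent" are disjoint, so $H_r^-$ has mass at most $r$. Reflection exchanges ascents with descents, preserves loops, and replaces $\mu$ by its image $\check\mu$ under $x\mapsto-x$. Thus $H_r^+$ also has mass at most $r$, and $\mu$ and $\check\mu$ have the same function $\ell$.

The first lemma is the classical Wiener–Hopf factorization of Spitzer and Baxter; see [6, Chapter XVIII]. Put $p_n=\mu^{*n}(\{0\})$.

**Lemma 5.** *We have $\log\ell(r)=\sum_{n\ge1}r^np_n/n$ and*
$$\sum_{n\ge1}\frac{r^n}{n}\mu^{*n}=\log\ell(r)\,\delta_0+\sum_{j\ge1}\frac{(H_r^-)^{*j}+(H_r^+)^{*j}}j. \tag{6}$$

*Proof.* Cut a word at the first and last times at which it attains its minimum. The middle piece is a loop. The first piece is uniquely a concatenation of descents, by cutting at strict new minima. By reflection, the last piece is uniquely a concatenation of ascents. Conversely, every concatenation of descents, one loop and ascents is recovered by these cuts. Hence
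$$\frac1{1-r\hat\mu}=\frac{\ell(r)}{(1-\hat H_r^-)(1-\hat H_r^+)}.$$
The Fourier transforms of the two sides of (6) are continuous logarithms of this function, and both are real at $\xi=0$. So they agree. The convolution powers of $H_r^\pm$ are carried by $\{\pm x>0\}$. Evaluating (6) on $\{0\}$ therefore gives the formula for $\ell$. ∎

**Lemma 6.** *Every word has a unique expression*
$$l_0\,x_1\,l_1\cdots x_m\,l_m,$$
*where the $l_a$ are loops and $x_1\cdots x_m$ is a reduced word. The word is a descent if and only if $x_1\cdots x_m$ is a descent and $l_m$ is empty.*

*Proof.* If we do not require $x_1\cdots x_m$ to be reduced, such an expression exists: take all loops empty. Choose one with $m$ minimal. If $x_a\cdots x_b$ were a nonempty loop, then $l_{a-1}x_al_a\cdots x_bl_b$ would be a loop, and $m$ could be decreased. This proves existence.

Now take any expression with $x_1\cdots x_m$ reduced. Let $S_0,\dots,S_n$ be the positions of the full word. Call the time interval occupied by $l_a$ the $a$th *block*; the blocks partition $\{0,\dots,n\}$. On block $a$ the positions are at least $y_a=x_1+\dots+x_a$, with equality at both endpoints.

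Suppose the steps between times $i$ and $j$ form a loop, with $i$ in block $a$ and $j$ in block $b>a$. The interval $[i,j]$ contains an endpoint of every block $q$ with $a\le q\le b$. So $y_q\ge S_i=S_j$ for these $q$. Also $S_i\ge y_a$ and $S_j\ge y_b$. It follows that $y_a=y_b\le y_q$. Then $x_{a+1}\cdots x_b$ is a nonempty loop, a contradiction.

The blocks are therefore exactly the maximal time intervals on which the word is a loop. This proves uniqueness. The last assertion follows from the description of the positions on each block. ∎

Put
$$z=z(r)=r\,\ell(r).$$
By Lemma 6, a descent is a reduced descent with an arbitrary loop inserted before each step. Summing over the loops gives
$$H_r^-=\sum_{m\ge1}z^mh_m^-.$$
Here $h_m^-$ is the endpoint distribution of reduced descents of length $m$ under $\mu^{\otimes m}$. It is nonnegative and independent of $r$. Applying this to $\check\mu$ gives such an expansion for $H_r^+$, with the same $z$.

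Substituting in (6), we obtain nonnegative measures $\kappa_m$, independent of $r$, such that
$$\sum_{n\ge1}\frac{r^n}n\mu^{*n}=\log\ell(r)\,\delta_0+\sum_{m\ge1}z^m\kappa_m.$$
The series converge in total variation for every $r<1$, and $z$ is strictly increasing. So we may apply $r\,d/dr$ termwise. By Lemma 5, $rz'/z=P(r):=\sum_{n\ge0}r^np_n$. Differentiating and adding $\delta_0$ gives
$$\sum_{n\ge0}r^n\mu^{*n}=P(r)\sum_{m\ge0}z^m\pi_m,\qquad \pi_0=\delta_0,\quad \pi_m=m\kappa_m\ (m\ge1).$$

Now take $r=c/(\lambda+c)$. Then
$$R_\lambda=\frac1{\lambda+c}\sum_{n\ge0}r^n\mu^{*n},\qquad u(\lambda)=\frac{P(r)}{\lambda+c},\qquad \frac{d}{d\lambda}\log z=-u(\lambda).$$
Thus $z=z_1e^{-U(\lambda)}$ for a constant $z_1>0$, and (2) holds with $\Pi=\sum_m z_1^m\,\delta_m\otimes\pi_m$. Setting $\lambda=1$ and $\xi=0$ shows that $\Pi$ is finite.

### 3.2 Integrable type

Consider pairs $(\psi,u)$ in which $\psi$ is a Lévy exponent and $u$ is any positive continuous function on $(0,\infty)$. Call such a pair *representable* if (2) holds for some finite $\Pi\ge0$. Multiplying $u$ by a positive constant preserves this property, since we can rescale $s$ and the mass of $\Pi$.

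**Lemma 7.** *Let $(\psi,u)$ be such a pair, and let $(\psi_n,u_n)$ be representable. Suppose that $\psi_n\to\psi$ pointwise, and that $u_n\to u$ pointwise and locally boundedly. Then $(\psi,u)$ is representable.*

*Proof.* We have $U_n\to U$. Using (2) at $\lambda/2$ and $\xi=0$,
$$\int_{s>S}e^{-sU_n(\lambda)}d\Pi_n\le\frac{2\,e^{-S[U_n(\lambda)-U_n(\lambda/2)]}}{\lambda\,u_n(\lambda/2)}. \tag{7}$$
For each $\lambda$, this tends to $0$ as $S\to\infty$, uniformly in $n$.

Take $\lambda=1$, so that $U_n(1)=0$. The masses of the $\Pi_n$ equal $1/u_n(1)$, and their $s$-marginals are tight by (7). Their $x$-marginals have Fourier transforms $1/(u_n(1)(1+\psi_n))$, so they are tight by Lévy's continuity theorem. Hence a subsequence of $\Pi_n$ converges weakly to some $\Pi$.

For fixed $\lambda$ and $\xi$, the integrands in (2) converge uniformly on $\{s\le S\}$. Together with (7), this lets us pass to the limit in (2). ∎

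Let $\psi$ be of integrable type and fix $\varepsilon>0$. Take a random variable with characteristic function $e^{-\psi/n}$, round it down to the lattice $n^{-2}\mathbb Z$, and call the resulting law $\mu_n$. Put
$$\psi_n(\xi)=n(1-\hat\mu_n(\xi))+2\varepsilon n^4\big(1-\cos(\xi/n^2)\big).$$
Since $n|\hat\mu_n-e^{-\psi/n}|\le|\xi|/n$, we have $\psi_n\to\psi+\varepsilon\xi^2$ pointwise.

Each $\psi_n$ is of bounded type, with resolvent $R_\lambda^{(n)}$ carried by $n^{-2}\mathbb Z$. By §3.1, it forms a representable pair with
$$u_n(\lambda)=n^2R_\lambda^{(n)}(\{0\})=\frac1{2\pi}\int_{-\pi n^2}^{\pi n^2}\frac{d\xi}{\lambda+\psi_n(\xi)}.$$
On this interval $\operatorname{Re}\psi_n\ge4\varepsilon\xi^2/\pi^2$. Dominated convergence and Lemma 7 therefore prove Theorem 4 for $\psi+\varepsilon\xi^2$.

Finally, $|\lambda+\varepsilon\xi^2+\psi|\ge\max(\lambda,|\psi|)$ because $\operatorname{Re}\psi\ge0$. So dominated convergence and Lemma 7 apply again as $\varepsilon\to0$. This proves Theorem 4. ∎

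## 4. Sufficiency in Theorem 1, and proof of Theorem 2

Let $\psi$ be of bounded or integrable type. Put $B(p)=U(p^\alpha)$, so that $B'=\alpha k$ and $B(1)=0$. For finitely many points $\xi_j$ and complex numbers $c_j$, put
$$f(t)=\sum_{j,l}c_j\overline{c_l}\,\hat G_t(\xi_j-\xi_l).$$
By Bochner's theorem, $G_t\ge0$ if and only if $f(t)\ge0$ for all such choices. The function $f$ is continuous. By (2) and (3), for large $p$,
$$\int_0^\infty e^{-pt}f(t)\,dt=\int_{[0,\infty)}k(p)e^{-sB(p)}\,\Pi_f(ds). \tag{8}$$
Here $\Pi_f$ is the $s$-marginal of the finite nonnegative measure $|\sum_jc_je^{i\xi_j\cdot x}|^2\,\Pi(ds,dx)$.

**Sufficiency in Theorem 1.** Apply (8) to $\psi_0$. If $k$ is CM, so is each $ke^{-sB}$. The right side of (8) is finite for all $p>0$, so it is CM. Uniqueness of Laplace transforms gives $f\ge0$. Thus $G\ge0$ for $\psi_0$. Pushing forward under $x\mapsto xe$ gives $G\ge0$ for $\psi$. ∎

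**Proof of Theorem 2.** The "only if" part is clear. For the converse, we may assume $T<\infty$. Suppose $g\ge0$ on $(0,T)$.

In the integrable case, (4) gives $\int|\hat G_t|\,d\xi\le C(1+t^{-\alpha})$. In the bounded case, (4) and (5) give $|g|\le C$. In both cases $g$ is continuous on $(0,\infty)$ and bounded on $[T,\infty)$.

Subtract (3) at $q$ from (3) at $p$, with $w=\psi(\xi)$. Then integrate in $\xi$, or average as in (5). Fubini's theorem applies because $t^{1-\alpha}$ is integrable at $0$. We get
$$k(p)-k(q)=\int_0^\infty(e^{-pt}-e^{-qt})g(t)\,dt,\qquad 0<p<q.$$
Let $q\to\infty$. Since $k(q)>0$, monotone convergence on $(0,T)$ shows that $g\in L^1(0,T)$ and that $c_0=\lim_{q\to\infty} k(q)\ge0$ exists. So $k$ is the Laplace transform of $\kappa=c_0\delta_0+g(t)\,dt$.

Put
$$Q(p)=\alpha\int_T^\infty e^{-pt}g(t)\frac{dt}t,\qquad Q^*(p)=\alpha\int_T^\infty e^{-pt}|g(t)|\frac{dt}t.$$
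Then $(B+Q)'=\alpha\big(c_0+\int_0^Te^{-pt}g\,dt\big)$ is CM. In the product
$$ke^{-sB}=k\cdot e^{-s(B+Q)}\cdot e^{sQ},$$
the first factor is the Laplace transform of $\kappa$. The second is the transform of a nonnegative measure. The third is the transform of $\delta_0$ plus a signed measure on $[T,\infty)$. The convolution $\sigma_s$ of these three measures is therefore nonnegative on $[0,T)$. Moreover,
$$\int e^{-pt}\,d|\sigma_s|\le e^{-s(B(p)-2Q^*(p))}\int e^{-pt}\,d|\kappa|.$$
For large $p$ we have $B(p)\ge B(2)>2Q^*(p)$, so this bound is uniform in $s$. By (8) and uniqueness of Laplace transforms, $f(t)\,dt=\int\sigma_s(dt)\,\Pi_f(ds)$. Hence $f\ge0$ on $(0,T)$. ∎

## 5. Necessity in Theorem 1

Assume $G\ge0$. Each $G_t$ is then a probability measure. The formula
$$\psi=\lim_{t\to0}\Gamma(1+\alpha)\,t^{-\alpha}(1-\hat G_t)$$
shows that $\psi$ is a Lévy exponent.

**Step 1: a volume bound.** Put
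$$F_\varepsilon(\lambda)=\int\frac{d\omega_\varepsilon}{\lambda+\psi},\qquad V_\varepsilon(\lambda)=\omega_\varepsilon\{|\psi|\le\lambda\}>0,\qquad \theta=1-\frac1\alpha>0.$$
Since $|\hat G_t|\le1$, formula (3) holds for all $p>0$. Also $\int\hat G_t\,d\omega_\varepsilon=\int\hat\omega_\varepsilon\,dG_t\ge0$. Hence
$$p\mapsto p^{\alpha-1}F_\varepsilon(p^\alpha)\quad\text{is CM}. \tag{9}$$
In particular, $\lambda^\theta F_\varepsilon(\lambda)$ is nonincreasing.

The real part of $1/(\lambda+\psi)$ is nonnegative, and it is at least $1/(2\lambda)$ where $|\psi|\le\lambda$. Thus $V_\varepsilon(\lambda)\le2\lambda F_\varepsilon(\lambda)$. In the other direction, $|\lambda+\psi|\ge\max(\lambda,|\psi|)$ gives, for $K>1$,
$$\begin{aligned}
F_\varepsilon(\lambda)\le\int_\lambda^\infty\frac{V_\varepsilon(\tau)}{\tau^2}\,d\tau
&\le\frac{V_\varepsilon(K\lambda)}\lambda+2\int_{K\lambda}^\infty F_\varepsilon(\tau)\frac{d\tau}\tau\\
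&\le\frac{V_\varepsilon(K\lambda)}\lambda+\frac{2K^{-\theta}}\theta F_\varepsilon(\lambda).
\end{aligned}$$
Choose $K=(4/\theta)^{1/\theta}$. Then $\lambda F_\varepsilon(\lambda)\le2V_\varepsilon(K\lambda)$. For $\Lambda\ge\lambda>0$ we conclude that
$$V_\varepsilon(\Lambda)\le2\Lambda F_\varepsilon(\Lambda)
\le2\Big(\frac{K\Lambda}\lambda\Big)^{1/\alpha}\frac\lambda K F_\varepsilon\Big(\frac\lambda K\Big)
\le4\Big(\frac{K\Lambda}\lambda\Big)^{1/\alpha}V_\varepsilon(\lambda). \tag{10}$$
Letting $\varepsilon\to0$, the same inequality between the outer terms holds for the Lebesgue measure $V_0(\lambda)$ of $\{|\psi|\le\lambda\}$.

**Step 2: a packing bound.** The function $\rho=|\psi|^{1/2}$ is even and subadditive. Put $D(r)=\{\rho\le r\}$. Let $0<r\le R$, and suppose that $\xi_1,\dots,\xi_N\in D(R)$ satisfy $\rho(\xi_i-\xi_j)>r$ for $i\ne j$.

The sets $\xi_i+D(r/2)$ are disjoint and lie in $D(2R)$. Therefore
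$$Ne^{-\varepsilon\max_i|\xi_i|}\,V_\varepsilon(r^2/4)\le V_\varepsilon(4R^2).$$
Apply (10), cancel $V_\varepsilon(r^2/4)$, and let $\varepsilon\to0$. This gives
$$N\le C_\alpha(R/r)^{2/\alpha}. \tag{11}$$

**Step 3: the symbol is one-dimensional.** Let $W$ be the linear span of the support of the probability measure $R_1$, and let $n=\dim W$. Then $\psi=1/\hat R_1-1$ depends only on the orthogonal projection of $\xi$ to $W$. Since $\psi\not\equiv0$, we have $n\ge1$.

Choose $A$ so large that $\int_{|x|\le A}(\xi\cdot x)^2R_1(dx)$ is a positive definite form on $W$. For small $\xi\in W$,
$$|\psi(\xi)|\ge|1-\hat R_1(\xi)|\ge\int(1-\cos\xi\cdot x)\,R_1(dx)\ge c|\xi|^2.$$
So, as $r\to0$, a fixed small Euclidean ball in $W$ contains at least $c'r^{-n}$ points whose mutual $\rho$-distances exceed $r$. This ball lies in some $D(R)$. By (11), $n\le2/\alpha<2$.

Thus $\psi(\xi)=\psi_0(e\cdot\xi)$. Restricting $\hat G_t$ to $\mathbb Re$ shows that positivity also holds for $\psi_0$. From here on we may assume $d=1$.

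**Step 4: only two types occur.** Suppose first that $D(1)$ is a bounded subset of $\mathbb R$. By (10), $V_0(\Lambda)\le C\Lambda^{1/\alpha}$ for $\Lambda\ge1$. Hence
$$\int_{\mathbb R}\frac{d\xi}{\max(1,|\psi|)}=\int_1^\infty\frac{V_0(\Lambda)}{\Lambda^2}\,d\Lambda<\infty,$$
and $\psi$ is of integrable type.

Suppose instead that $D(1)$ is unbounded. We adapt the proof of Weil's lemma on one-parameter subgroups [8, (9.1)]. By (11), finitely many sets $a_j+D(1/4)$ cover $D(1)$. So the symmetric set $D(1/4)$ is unbounded too. Choose $\eta\in D(1/4)$ such that $b_j=a_j+\eta>0$ for all $j$.

For every $\xi\in D(1)$ there is then a $j$ with $\xi-b_j\in D(1/2)\subset D(1)$. Iterating from $0$, we obtain a sequence in $D(1)$ that decreases to $-\infty$ with gaps at most $b=\max_jb_j$. Subadditivity gives $\rho\le1+\max_{[0,b]}\rho$ on $(-\infty,0]$. Since $\rho$ is even, $\psi$ is bounded. This proves (i).

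**Step 5: condition (ii).** In the integrable case, $F_\varepsilon/(2\pi)\to u$ as $\varepsilon\to0$. In the bounded case, $F_\varepsilon/\omega_\varepsilon(\mathbb R)\to u$ by (5). In both cases (9) shows that $k$ is CM. This completes the proof of Theorem 1. ∎

## 6. Explicit thresholds

A *complete Bernstein function* (CBF) is a nonnegative function on $(0,\infty)$ that extends holomorphically to $\mathbb C\setminus(-\infty,0]$, with nonnegative imaginary part in the upper half-plane. We use the following facts from [13, Chapters 6–7].

- CBFs are closed under composition, geometric means and pointwise limits.
- If $\varphi\not\equiv0$ is a CBF, so is $s/\varphi(s)$.
- A CBF vanishing at $0$ has the form $as+\int_{(0,\infty)}\frac{s}{s+\tau^2}\,\sigma(d\tau)$, with $a\ge0$ and $\sigma\ge0$.

Substituting $s=\xi^2$ in the last expression gives a Lévy exponent.

**Proposition 8.** *Let $d=1$ and $\psi(\xi)=|\xi|^\alpha b(\xi^2)$. Suppose that $b\not\equiv0$ is a CBF with $\arg b(s)\le\pi(1-\alpha/2)$ for $\operatorname{Im}s>0$. Then $G\ge0$.*

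*Proof.* By the bound on the argument, $s^{\alpha/2}b(s)$ and $\varphi=b^{2/\alpha}$ are CBFs. So $\psi$ is a Lévy exponent. It is of integrable type because $b$ is nondecreasing.

The inverse $\chi$ of $s\mapsto s\varphi(s)$ is a CBF. This is due to Ando [1], and we include a short proof. Put $\varphi^*(s)=s/\varphi(s)$ and define
$$\chi_0(\lambda)=\lambda,\qquad \chi_{n+1}(\lambda)=\sqrt{\lambda\,\varphi^*(\chi_n(\lambda))}.$$
Each $\chi_n$ is a CBF. Since $\varphi$ and $\varphi^*$ are nondecreasing, the iteration is a $\frac12$-contraction in the variable $\log\chi_n(\lambda)$. Its fixed point is $\chi(\lambda)$, so $\chi_n\to\chi$.

The inverse of $f=\psi^{1/\alpha}$ on $(0,\infty)$ is $h(y)=\sqrt{\chi(y^2)}$. Since $\sqrt{\lambda\chi(\lambda)}$ is a CBF vanishing at $0$,
$$h(y)=ay+\int\frac{y}{y^2+\tau^2}\,\sigma(d\tau).$$
By Tonelli's theorem,
$$J(q):=\int_0^\infty\frac{q\,d\xi}{q^2+f(\xi)^2}
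=\int_0^\infty\frac{2qy\,h(y)}{(q^2+y^2)^2}\,dy
=\frac\pi2\Big(a+\int\frac{\sigma(d\tau)}{(q+\tau)^2}\Big).$$
Thus $J$ is CM.

For the symbol $|\xi|^\alpha$ the function $k$ is constant. Theorem 1 therefore gives $E_\alpha(-|y|^\alpha)=\int\cos(vy)\,N(dv)$ for a probability measure $N$. By (4) and (5), $N(\{0\})=0$. Taking Laplace transforms,
$$\frac{p^{\alpha-1}}{p^\alpha+y^\alpha}=\int\frac{p}{p^2+v^2y^2}\,N(dv),\qquad y>0.$$
Put $y=f(\xi)$ and integrate in $\xi$. For our symbol $\psi$ this gives
$$k(p)=\frac1\pi\int|v|^{-1}J(p/|v|)\,N(dv),$$
which is CM. Theorem 1 applies. ∎

### Proof of Corollary 3

**Necessity in (a)–(c).** By Theorem 1, $\psi$ depends on one coordinate. For radial symbols this forces $d=1$. We now apply (10) with $\varepsilon=0$ to the one-dimensional symbol.

In (b) and (c), $|\psi|\asymp|\xi|^\beta$ at infinity. So $V_0(\Lambda)\asymp\Lambda^{1/\beta}$ for large $\Lambda$, and (10) gives $\beta\ge\alpha$.

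In (a), suppose $\nu((0,\beta])>0$ for some $\beta<\alpha$. Then $V_0(\lambda)\le C\lambda^{1/\beta}$ for small $\lambda$. This contradicts the bound $V_0(\lambda)\ge c\lambda^{1/\alpha}$ given by (10).

**Sufficiency in (a).** The symbol is a Lévy exponent of integrable type. Substituting $\xi=p\eta$ gives
$$k(p)=\frac1\pi\int_0^\infty\Big(1+\int_{[\alpha,2]}p^{\beta-\alpha}\eta^\beta\,\nu(d\beta)\Big)^{-1}d\eta.$$
Since $0\le\beta-\alpha<1$, the inner integral is a Bernstein function of $p$. Hence $k$ is CM.

**Sufficiency in (b).** Rescale so that $a=1$, and write $s=\xi^2$ and $\gamma=\beta/2$. We show that both symbols are positive mixtures of the functions $s(c+\tau s)^{\gamma-1}$ with $c,\tau>0$. For the relativistic symbol,
$$(1+s)^\gamma-1=\gamma\int_0^1s(1+\tau s)^{\gamma-1}\,d\tau.$$

For the tempered symbol, use $e^{-x}x^{-1-\beta}=\Gamma(1+\beta)^{-1}\int_1^\infty e^{-xy}(y-1)^\beta\,dy$. This gives
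$$\psi=\frac2{\Gamma(1+\beta)}\int_1^\infty\frac{s\,y^{\beta-1}}{s+y^2}\,(1-1/y)^\beta\,dy.$$
The last factor increases from $0$ to $1$. So $\psi$ is a positive mixture, over $c\ge1$, of the functions
$$\int_{\sqrt c}^\infty\frac{s\,y^{\beta-1}}{s+y^2}\,dy=\frac12\int_0^1s(c+\tau s)^{\gamma-1}(1-\tau)^{-\gamma}\,d\tau.$$
Here we substituted $y^2=(c+\tau s)/(1-\tau)$.

For $\operatorname{Im}s>0$, the argument of $s^{1-\alpha/2}(c+\tau s)^{\gamma-1}$ lies between $(\gamma-\alpha/2)\arg s\ge0$ and $(1-\alpha/2)\arg s$. The sector $0\le\arg\le\pi(1-\alpha/2)$ is convex, so positive mixtures stay in it. Proposition 8 applies.

**Sufficiency in (c).** Since $\beta>1$, the symbol $\psi_0$ is of integrable type. Scaling gives $k(p)=u(1)p^{\alpha/\beta-1}$, which is CM.

**Part (d).** Here $\psi=2\sum_j(1-\cos\xi_j)$, so condition (i) fails for $d\ge2$. Let $d=1$. As $\alpha\to2$,
$$G_2(\{0\})\to\frac1{2\pi}\int_{-\pi}^\pi\cos\big(4\sin(\xi/2)\big)\,d\xi=J_0(4)<0,$$
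where $J_0$ is the Bessel function. So positivity fails for $\alpha$ near $2$.

For the positive assertion, write $k_\alpha$ to show the dependence on $\alpha$. For $0<\vartheta<1$ we have $k_{\vartheta\alpha}(p)=p^{\vartheta-1}k_\alpha(p^\vartheta)$. It is therefore enough to prove that $k=k_{3/2}$ is CM. Since $u(\lambda)=(\lambda(\lambda+4))^{-1/2}$,
$$-\frac{k'(p)}{k(p)}=\frac1{4p}+\frac34\,\frac{p^{1/2}}{p^{3/2}+4}
=\frac14\int_0^\infty e^{-pt}\big(1+3E_{3/2}(-4t^{3/2})\big)\,dt.$$
If this function is CM, so is $k$. It remains to show that $E_{3/2}\ge-1/3$ on the negative axis.

By the standard decomposition in [7, §3], $E_{3/2}(-y^{3/2})=A(y)-M(y)$, where
$$A(y)=\frac43e^{-y/2}\cos\frac{\sqrt3\,y}2,\qquad
M(y)=\frac1\pi\int_0^\infty\frac{e^{-ry}\sqrt r}{1+r^3}\,dr\le\min\Big(\frac13,\frac{y^{-3/2}}{2\sqrt\pi}\Big).$$
Put $y_j=j\pi/(3\sqrt3)$. The function $A$ decreases on $[0,y_5]$, vanishes at $y_3$, and has its minimum over $[0,\infty)$ at $y_5$. This gives the following bounds.

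| Interval | Bound on $A$ | Bound on $M$ |
|---|---|---|
| $[0,y_3]$ | $A\ge0$ | $M\le1/3$ |
| $[y_3,y_4]$ | $A\ge-\frac23e^{-y_4/2}>-0.2$ | $M<0.12$ |
| $[y_4,\infty)$ | $A\ge-\frac2{\sqrt3}e^{-y_5/2}>-0.255$ | $M<0.076$ |

In each case $A-M\ge-1/3$. ∎

**Remark.** Part (d) shows that the bounded type in Theorem 1 does occur. Also, the kernels for the initial velocity and for a source term are the Riemann–Liouville time integrals of $G$, of orders $1$ and $\alpha-1$ (compare [5, §4]). So whenever (i) and (ii) hold, all three kernels of the Cauchy problem are nonnegative.
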